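\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\let\epsilon\varepsilon
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ee}{\mathrm{e}}

\title{Tight bounds for online hypercube and box packing\\ with one open bin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With any constant number of open bins allowed, the optimal asymptotic
ratio of online $d$-dimensional hypercube bin packing is
$\Theta(d/\log d)$, by results of Epstein and van Stee and of Kohayakawa,
Miyazawa and Wakabayashi. With one open bin, the known bound was
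$2^{d+1}$. We show that one open bin is as good as any constant number of
them, up to a factor $1+o(1)$. For boxes that may be rotated, we lower the
bound for one open bin from $12\cdot3^d$ to $(3/2)^{d+o(d)}$, and we show
that the base $3/2$ is optimal. Finally, for all large $d$, every sequence
of boxes with sides at most $1$ and total volume at most $2^{1-d}$ can be
packed online into one unit hypercube. This volume is best possible.
\end{abstract}

\section{Introduction}

A basic question about online bin packing is how many bins an algorithm
has to keep available in order to perform well. In one dimension, few bins
mean a worse ratio: Next Fit uses one bin and has ratio $2$, whereas the
best ratio with bounded space is about $1.691$~\cite{LL}. In $d$
dimensions the known bounds for these two settings are exponentially far
apart. We determine the ratio for one open bin, both for hypercubes and for
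boxes with rotations (Theorems~\ref{thm:cubes} and~\ref{thm:boxes}), and we
find the exact volume that a single bin is guaranteed to accept
(Theorem~\ref{thm:volume}). We begin with the definitions and the earlier
results.

A \emph{bin} is a copy of $[0,1]^d$, and a \emph{box} is a rectangular
parallelepiped whose $d$ sides have lengths in $(0,1]$. A set of boxes is
\emph{packed} if each box is placed in a bin, with its sides parallel to the
axes, so that the interiors are disjoint. In \emph{hypercube packing} all
sides of an item are equal. In \emph{box packing with rotations} the items
are arbitrary boxes, and both the algorithm and the optimal packing may
choose which side goes along which axis. We write $\opt(L)$ for the least
number of bins that hold the list $L$.

An \emph{online} algorithm fixes the bin and the position of each item
before it sees the next one. It is \emph{$M$-space bounded} if at most $M$
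bins are open at any time. Only open bins receive items, and a closed bin is
never reopened. If $\cA$ uses $\cA(L)$ bins on $L$, its \emph{asymptotic
performance ratio} is
\[
 \limsup_{n\to\infty}\ \sup\{\cA(L)/\opt(L)\colon \opt(L)=n\}.
\]
Let $\rho^{\rm cube}_d(M)$ and $\rho^{\rm box}_d(M)$ be the infima of this
ratio over all $M$-space bounded algorithms for the two problems.

The survey~\cite{CKPT} covers multidimensional packing at large; here we
discuss only bounded space. For hypercubes, Epstein and van Stee~\cite{EvS}
gave an algorithm of ratio $O(d/\log d)$, and Kohayakawa, Miyazawa and
Wakabayashi~\cite{KMW} proved a lower bound of the same order for every $M$.
That algorithm needs an open bin for each of its size classes, and the
number of classes grows with $d$. For $M=1$, Zhang, Chin, Ting and
Han~\cite{ZCTH} obtained the ratio $2^{d+1}$. For $M=2$, the bound of Zhao
and Shen~\cite{ZS} is also of order $2^d$.

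For boxes with rotations and $M=1$, the bound $4^d$ of~\cite{ZCTH} was
improved to $3.5^d$ and to $12\cdot 3^d$ by Grzegorek and
Januszewski~\cite{GJ}. With exponentially many open bins, the harmonic
method gives about $1.691^d$, which is optimal for bounded space when
rotations are forbidden~\cite{CvV,EvS}.

These one-bin bounds are proved by showing that closed bins contain enough
volume, and this ties them to an older geometric problem. Meir and
Moser~\cite{MM} proved that hypercubes of total volume at most $2^{1-d}$ fit
into one bin. Two hypercubes of side slightly above $1/2$ show that this is
sharp. Januszewski and Lassak~\cite{JL} obtained the same statement online
for $d\ge5$. For boxes with rotations, the best online guarantee we know of
is $(3-2\sqrt2)\,3^{-d}$, due to Januszewski and Zielonka~\cite{JZ}, who
improved a bound of Lassak~\cite{La}.

Our first result is that, for every $M\geq1$,
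\[
 \rho^{\rm cube}_d(1)\le\rho^{\rm cube}_d(M)+O(d^{2/5}),
 \qquad\text{and hence}\qquad
 \rho^{\rm cube}_d(1)=\Theta(d/\log d).
\]
Our second result is that $\rho^{\rm box}_d(M)=(3/2)^{d+o(d)}$ for every
$M\ge1$. So one open bin already beats the harmonic bound by an exponential
factor. Our third result extends the theorems of Meir and Moser and of
Januszewski and Lassak from hypercubes to arbitrary boxes, with the same
volume $2^{1-d}$, for all large $d$.

The proofs share one idea. Halving a bin along $t$ of its axes produces
$2^t$ compartments, and this disturbs a grid packing along only those $t$
axes. When $d$ is large, a few axes are therefore enough to separate all
size classes inside one bin, and the remaining axes pack each class
efficiently. We credit the known tools as they come up.

\section{Notation and dyadic packings}
\label{sec:notation}

The sides of a box $h$ are denoted by $x_1\le\dots\le x_d$. A side is
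\emph{short} if it is at most $1/2$ and \emph{long} otherwise, and $j(h)$ is
the number of short sides. A \emph{row} is a finite multiset of positive
numbers with sum at most $1$. We let $\NN=\{0,1,\dots\}$, and $\log$ is the
natural logarithm. All implied constants are absolute.

\subsection{Two standard facts}

The first fact is the method of dual feasible functions~\cite{FS}.

\begin{fact}\label{fact:product}
Let $\cU$ be a set of boxes packed into one bin, and let $y_i(h)$ be the
length of $h$ along axis $i$. For each $i$, let $f_i\ge0$ be a function
whose sum over every row made of values $y_i(h)$, $h\in\cU$, is at most
$c_i$. Then $\sum_{h\in\cU}\prod_i f_i(y_i(h))\le\prod_i c_i$.
\end{fact}

\begin{proof}
Let $z_i(h)$ be the largest $f_i$-sum of a set of boxes whose projections on
axis $i$ do not overlap and lie to the left of the projection of $h$.
Replace the projection of $h$ by $(z_i(h),z_i(h)+f_i(y_i(h)))$. This
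interval lies in $[0,c_i]$, and projections that did not overlap still do
not. The new boxes are thus disjoint in $\prod_i[0,c_i]$, and we compare
volumes.
\end{proof}

The second fact is the lower bound argument of Yao~\cite{Yao} and of Lee and
Lee~\cite{LL}.

\begin{fact}\label{fact:lower}
Suppose that the items of $\cU$ fit into one bin, and that no bin holds more
than $N(h)$ copies of $h\in\cU$. Then, for every $M$, each $M$-space bounded
algorithm has ratio at least $\sum_{h\in\cU}1/N(h)$.
\end{fact}

\begin{proof}
For each $h\in\cU$ in turn, present $r$ consecutive copies of $h$. These
copies force at least $r/N(h)-M$ new bins. The whole list fits into $r$
bins, and its optimum tends to infinity with $r$.
\end{proof}

Writing $s(h)$ for the side of a hypercube $h$, we define
\[
 W_d=\sup\Big\{\sum_{h\in\cU}\lfloor1/s(h)\rfloor^{-d}\colon
 \cU\text{ is a set of hypercubes that fits into one bin}\Big\}.
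\]
By Fact~\ref{fact:product}, a bin holds at most $k^d$ hypercubes with
$\lfloor1/s\rfloor=k$. So each value of $k$ contributes at most $1$ to the
sum. For $k\ge d$ we have $k^{-d}\le\ee s^d$, and hence $W_d\le d+2$.
Fact~\ref{fact:lower} gives
\begin{equation}\label{eq:W}
 \rho^{\rm cube}_d(M)\ge W_d\qquad\text{for every }M.
\end{equation}
The central lemma of~\cite{KMW} shows that $W_d\ge d/(5\log d)$ for large
$d$. The upper bound of~\cite{EvS}, together with~\eqref{eq:W}, shows that
$W_d=O(d/\log d)$.

\subsection{Dyadic packings}

Fix a box $Q$, whose copies we call \emph{cells}. For $\lambda\in\NN^d$, let
$Q_\lambda$ be obtained from $Q$ by dividing its side along axis $i$ by
$2^{\lambda_i}$, for each $i$. We say that $Q_\lambda$ has \emph{shape}
$\lambda$ and \emph{size} $2^{-|\lambda|}$, where
$|\lambda|=\sum_i\lambda_i$. Shapes are compared coordinatewise.

\begin{definition}[Graded sets]
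A set of shapes $\Lambda$ containing $0$ is \emph{graded} if, whenever
$\mu\le\lambda$ belong to $\Lambda$, one can go from $\mu$ to $\lambda$
inside $\Lambda$ by adding $1$ to one coordinate at a time. We put
$\sigma(\Lambda)=\sum_{\lambda\in\Lambda}2^{-|\lambda|}$.
\end{definition}

We use three graded sets.
\begin{enumerate}[(a)]
\item $\NN$, in one coordinate, with $\sigma(\NN)=2$.
\item The set $\cP$ of non-increasing vectors of a given length. To move from
$\mu$ towards $\lambda$, raise the first coordinate in which they differ.
The generating function of integer partitions gives
$\sigma(\cP)\le\prod_{i\ge1}(1-2^{-i})^{-1}<4$, whatever the length.
\item The set $\cC\subset\cP$ of vectors whose entries differ by at most $1$.
It is totally ordered, and it contains $(a,\dots,a)$ and
$(1,\dots,1,0,\dots,0)$.
\end{enumerate}
A product of graded sets is graded, and $\sigma$ is multiplicative. When we
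name such a product, all coordinates not mentioned are zero.

The procedure in the next lemma is the familiar halving scheme;
see~\cite{CR,EvS}. What matters for us is that the waste for $\cP$ does not
depend on the dimension.

\begin{lemma}\label{lem:dyadic}
Let $\Lambda$ be graded. Boxes $Q_\lambda$ with $\lambda\in\Lambda$ can be
packed online into cells so that, whenever the boxes seen so far have total
size $V$, at most $V+\sigma(\Lambda)-1$ cells are in use. If $\Lambda=\cC$,
exactly $\lceil V\rceil$ cells are in use.
\end{lemma}

\begin{proof}
We keep the empty space of the cells in use divided into \emph{free boxes},
with shapes in $\Lambda\setminus\{0\}$ and at most one of each shape. When
$Q_\lambda$ arrives, take a free box whose shape $\mu$ is maximal subject to
$\mu\le\lambda$. If there is none, take a new cell and put $\mu=0$. Follow a
chain from $\mu$ to $\lambda$ in $\Lambda$. At each step, halve the current
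box and declare one half free. Place the item in the last box.

The new free boxes have distinct shapes $\nu$ with $\mu<\nu\le\lambda$. By
the choice of $\mu$, no free box of such a shape existed. The invariant is
therefore kept, and the free boxes have total size at most
$\sigma(\Lambda)-1$.

Let $\Lambda=\cC$. When a new cell is taken, all free boxes have shapes
above $\lambda$. Their sizes are distinct powers of $2$ below
$2^{-|\lambda|}$, so their total is below $2^{-|\lambda|}$. Thus $V$ now
exceeds the number of earlier cells.
\end{proof}

In the applications the cells lie inside one bin, and they may have
different orientations.

\section{The central lemmas and the main theorems}
\label{sec:main}

No bin can be guaranteed more than an exponentially small volume, so we
measure the contents of a bin by weights. Each central lemma provides
weights with two properties: a light sequence can be packed online into a
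single bin, and no bin can hold a very heavy set. Next Fit, run on the
weights, then gives the algorithm.

\begin{lemma}[Central lemma for hypercubes]\label{lem:cubes}
Let $d$ be large enough and let $\epsilon=d^{-2/3}$. The hypercubes $h$ of
side at most $1/2$ can be given weights $0<w(h)\le\epsilon$ such that
\begin{enumerate}[\rm(i)]
\item every sequence of total weight at most $1-\epsilon$ can be packed
online into one bin;
\item every set that fits into one bin has total weight at most
$W_d+O(d^{2/5})$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Central lemma for boxes]\label{lem:boxes}
Let $d$ be large enough and let rotations be allowed. The boxes $h$ can be
given weights $w(h)>0$ such that
\begin{enumerate}[\rm(i)]
\item every sequence of total weight at most $1$ can be packed online into
one bin;
\item every set that fits into one bin has total weight at most
$(3/2)^d\exp(O(d^{3/4}\log^2d))$.
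\end{enumerate}
\end{lemma}

These lemmas are proved in Sections~\ref{sec:cubes} and~\ref{sec:boxes}. We
first derive the two theorems on performance ratios.

\begin{theorem}[Hypercubes]\label{thm:cubes}
For all large $d$ and all $M\ge1$,
\[
 W_d\le\rho^{\rm cube}_d(M)\le\rho^{\rm cube}_d(1)\le W_d+O(d^{2/5}).
\]
In particular,
$\rho^{\rm cube}_d(1)=(1+o(1))\inf_M\rho^{\rm cube}_d(M)=\Theta(d/\log d)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:W}, only the last inequality needs a proof. When a hypercube of
side above $1/2$ arrives, close the open bin, put the item into a new bin,
and close that bin too. There are at most $\opt(L)$ such items.

Any other item joins the open bin, by Lemma~\ref{lem:cubes}(i), if the
weight of that bin stays at most $1-\epsilon$. Otherwise we close the bin
and start a new one. A bin closed for this reason has weight above
$1-2\epsilon$. By Lemma~\ref{lem:cubes}(ii), the number of bins used is at
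most
\[
 1+2\,\opt(L)+\frac{W_d+O(d^{2/5})}{1-2\epsilon}\,\opt(L).
\]
Since $\epsilon W_d=O(d^{1/3})$, the bound follows.
\end{proof}

\begin{theorem}[Boxes with rotations]\label{thm:boxes}
For all large $d$ and all $M\ge1$,
\[
 (3/2)^d\le\rho^{\rm box}_d(M)\le\rho^{\rm box}_d(1)
 \le(3/2)^d\exp\big(O(d^{3/4}\log^2d)\big).
\]
\end{theorem}

\begin{proof}
For the upper bound, use Lemma~\ref{lem:boxes}. An item joins the open bin
if the weight stays at most $1$, and starts a new bin otherwise. An item of
weight above $1$ thus remains alone. Two consecutive bins have total weight
above $1$, so at most $2\sum_{h\in L}w(h)+1$ bins are used. Now apply
Lemma~\ref{lem:boxes}(ii).

For the lower bound, let $\omega\in\{-1,1\}^d$, and define a box $h_\omega$
with sides
\[
 y_i=\frac12+\frac{\omega_i\theta_i}6,\qquad\text{where}\quad
 \theta_i=\frac12-\sum_{l<i}\omega_l2^{-l-1}\in(0,1).
\]
Along axis $i$, place $h_\omega$ on $[0,y_i]$ if $\omega_i=1$ and on
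$[1-y_i,1]$ otherwise. If two vectors first differ at $i$, they have the
same $\theta_i$, so their boxes are separated along axis $i$. Hence all
$2^d$ boxes fit into one bin.

For $i<i'$, the difference $\theta_i-\theta_{i'}$ has the sign of
$\omega_i$. So if $\omega_{i'}=-\omega_i$, then
$y_i+y_{i'}=1+\omega_i(\theta_i-\theta_{i'})/6>1$. Also, all sides exceed
$1/3$. A row made of sides of $h_\omega$ therefore consists of one long side
or of at most two short ones. Apply Fact~\ref{fact:product} with the
function that is $1$ on long sides and $1/2$ on short sides. It shows that a
bin holds at most $2^{j(h_\omega)}$ copies of $h_\omega$, however they are
rotated. By Fact~\ref{fact:lower}, the ratio is at least
$\sum_j\binom dj2^{-j}=(3/2)^d$.
\end{proof}

The third theorem is proved in Section~\ref{sec:volume}.

\begin{theorem}[Critical volume]\label{thm:volume}
There is a constant $d_0$ with the following property. For $d\ge d_0$, every
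finite or infinite sequence of boxes with sides at most $1$ and total volume
at most $2^{1-d}$ can be packed online, with rotations, into one bin. The
statement fails, even offline, for every volume above $2^{1-d}$.
\end{theorem}

\section{Proof of Lemma~\ref{lem:cubes}}
\label{sec:cubes}

\subsection{Types and compartments}

Let $h$ have side $s\le1/2$. If $\lfloor1/s\rfloor<d$, put
$k=\lfloor1/s\rfloor$ and $a=0$. Otherwise let $d\le k<2d$ and $a\ge0$ be
the integers with $k2^a\le1/s<(k+1)2^a$. We call $k$ the \emph{type} of $h$,
and we round the side of $h$ up to $1/(k2^a)$.

For $2\le k<2d$, let $t_k=\lceil\log_2(k^2/\epsilon)\rceil$, and let
$T=\max_kt_k$. Then $T=O(\log d)$, so $T<d$ for large $d$. A
\emph{$k$-compartment} is a translate of
$[0,1/2]^{t_k}\times[0,1]^{d-t_k}$. It contains
$n_k=\lfloor k/2\rfloor^{t_k}k^{d-t_k}$ disjoint hypercubes of side $1/k$,
which are the cells for type $k$. We define
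\[
 \gamma_k=\Big(\frac{k}{2\lfloor k/2\rfloor}\Big)^{t_k},
 \qquad
 w(h)=\gamma_k(k2^a)^{-d}=\frac{2^{-t_k}}{n_k}\,2^{-ad}.
\]
Clearly $w(h)\le2^{-t_k}\le\epsilon$.

\subsection{Packing a light sequence}

We apply Lemma~\ref{lem:dyadic}, with $\Lambda=\cC$, at two levels. A
rounded item of type $k$ has shape $(a,\dots,a)$ relative to a cell for type
$k$. We pack these items into such cells, and request a new $k$-compartment
whenever we need a cell and have none left. If the items of type $k$ have
total size $V_k$, then $\lceil V_k/n_k\rceil$ compartments are requested for
this type.

The compartments have shapes $(1,\dots,1,0,\dots,0)$ relative to the bin,
and we pack them into the bin as they are requested. Their total volume is
at most
\[
 \sum_k2^{-t_k}\Big(\frac{V_k}{n_k}+1\Big)
 \le\sum_hw(h)+\epsilon\sum_{k\ge2}k^{-2}\le\sum_hw(h)+\epsilon .
\]
If the total weight is at most $1-\epsilon$, one bin is enough. This
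proves~(i).

\subsection{The weight of a bin}

We have $\gamma_2=1$. For $k\ge3$ we have $1\le\gamma_k\le(k/(k-1))^{t_k}$
and $t_k\le2\log_2k+1+\log_2(1/\epsilon)$. As $(k/(k-1))^{2\log_2k+1}$ is
bounded,
\[
 \gamma_k=O\big((3/2)^{\log_2(1/\epsilon)}\big)=O(d^{0.39}).
\]
For $k>T$ we also have $\gamma_k\le\exp(T/(k-1))\le1+2T/(k-1)\le3$.
Therefore
\[
 \sum_{2\le k<d}(\gamma_k-1)=O(Td^{0.39}+T\log d)=O(d^{2/5}).
\]

Consider a set that fits into one bin. For $k<d$, let $u_k$ be $k^{-d}$
times its number of items of type $k$. Then $u_k\le1$ and
$\sum_ku_k\le W_d$. These types have total weight
\[
 \sum_{2\le k<d}\gamma_ku_k\le W_d+\sum_{2\le k<d}(\gamma_k-1)
 =W_d+O(d^{2/5}).
\]
An item of type $k\ge d$ has weight at most $3(1+1/d)^ds^d\le3\ee s^d$, so
all such items together weigh at most $3\ee$. This proves~(ii).\qed

\section{Proof of Lemma~\ref{lem:boxes}}
\label{sec:boxes}

Let $n=2\lfloor d^{1/4}/2\rfloor$ and
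$m=\lceil(n^3+n)\log_2(d+1)\rceil+4$. We take $d$ so large that $n\ge8$ and
$D=d-m$ is positive. The letter $E$ stands for factors of the form
$\exp(O(d^{3/4}\log^2d))$. Examples are $d^m$, $32^m$, $(d+1)^{n^3}$ and
$(1+1/n)^d$.

\subsection{Rounding the sides}

Let $\Sigma=\{i/n^3\colon1\le i\le n^3\}$. A side $x$ is \emph{tiny} if
$x\le n^{-2}$, and in that case we put $x^+=1/n\in\Sigma$. For any other
side, $x^+$ is the least element of $\Sigma$ that is at least $x$. A
function $f\colon\Sigma\to[0,\infty)$ is \emph{feasible} if its sum over
every row of elements of $\Sigma$ is at most $1$.

The base $3/2$ comes from the next lemma. A similar loss appears in the
two-dimensional rounding of Jansen and Pr\"adel~\cite{JP}.

\begin{lemma}\label{lem:threehalves}
Let $f$ be feasible. Put $g(x)=nx\,f(1/n)$ for tiny $x$, and $g(x)=f(x^+)$
otherwise. Then the sum of $g$ over any row is at most $3/2$.
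\end{lemma}

\begin{proof}
Replace the tiny elements of the row, of total length $\tau$, by
$\lceil n\tau\rceil$ copies of $1/n$. Replace each other element $x$ by
$x^+$; there are fewer than $n^2$ of these. We obtain a multiset $Y$ of
elements of $\Sigma$, with sum below $1+2/n$, whose $f$-sum is at least the
$g$-sum of the row. Since $1/2\in\Sigma$, at most one element of $Y$ is
long.

We find $X\subset Y$, of sum at most $1/2$, such that $Y\setminus X$ is a
row. If the short elements have sum at most $1/2$, let $X$ consist of all of
them. Otherwise it is enough to find $X$ with sum in $[2/n,1/2]$. A single
short element of length at least $2/n$ will do. If there is none, collect
short elements until their sum reaches $2/n$; it is then below
$4/n\le1/2$.

Two copies of $X$ form a row, so $X$ has $f$-sum at most $1/2$. The $f$-sum
of $Y\setminus X$ is at most $1$.
\end{proof}

\subsection{Packing rotated copies of one box}

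The choice of $f$ below is the entropy duality for convex corners
of~\cite{CKLMS}.

\begin{lemma}\label{lem:copies}
Let $B$ be a $D$-dimensional box with sides $b_1,\dots,b_D\in\Sigma$. There
is a feasible $f$, positive on these sides, such that $[0,1]^D$ holds $N$
rotated copies of $B$, where
\[
 N\ge(d+1)^{-n^3}\prod_{i=1}^Df(b_i)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $b\in\Sigma$ occur $D_b$ times among the sides, and let
$S=\{b\colon D_b>0\}$. Identify each row of elements of $\Sigma$ with its
vector of multiplicities. Let $v$ maximize $\sum_{b\in S}D_b\log v_b$ over
the convex hull of these vectors. Then $v_b>0$ on $S$. Put
$f(b)=D_b/(Dv_b)$ on $S$ and $f=0$ elsewhere.

For any row $c$, the derivative at $v$ in the direction $c-v$ is not
positive. This says $\sum_{b\in S}D_bc_b/v_b\le D$, so $f$ is feasible.

For each axis, choose independently a random row with mean $v$, and mark
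disjoint intervals of these lengths on the axis. The products of marked
intervals are disjoint boxes. The expected number of them that are rotated
copies of $B$ is
\[
 \frac{D!}{\prod_bD_b!}\prod_{b\in S}v_b^{D_b}
 =\Big(\frac{D!}{\prod_bD_b!}\prod_{b\in S}(D_b/D)^{D_b}\Big)
 \prod_{i=1}^Df(b_i)^{-1}.
\]
The expression in parentheses is the largest term in the multinomial
expansion of $(\sum_bD_b/D)^D=1$, which has at most $(d+1)^{n^3}$ terms. So
some choice of rows gives the required number of copies.
\end{proof}

\subsection{The packing and the weights}

We distinguish three kinds of items.

\paragraph{Bulky items: $j(h)<m$ and $x_1>1/32$.}
These have weight $2$, so they do not occur in~(i).

\paragraph{Flat items: $j(h)<m$ and $x_1\le1/32$.}
Cut $[0,1/2]\times[0,1]^{d-1}$ into $16$ cells
$\frac1{32}\times1\times\dots\times1$. Put $x_i$ along axis $i$, and round
each side up to a power of $2$. The resulting shape lies in $\NN\times\cP$,
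for which $\sigma<8$. Let $w(h)$ be one ninth of the size of this shape. By
Lemma~\ref{lem:dyadic}, flat items of total weight at most $1$ fit into the
$16$ cells.

\paragraph{Compact items: $j(h)\ge m$.}
For a tiny side $x$, let $n\le q<2n$ and $a\ge0$ be the integers with
$q2^a\le1/(nx)<(q+1)2^a$. We round $x$ up to $1/(nq2^a)$, which is below
$(1+1/n)x$, and we call $q$ its \emph{label}. The label of any other side
$x$ is $x^+$. The \emph{class} of $h$ is the multiset of labels of
$x_{m+1},\dots,x_d$. There are at most $(d+1)^{n^3+n}\le2^{m-4}$ classes.

The half $[1/2,1]\times[0,1]^{d-1}$ of the bin splits into $2^{m-1}$
translates of $[0,1/2]^m\times[0,1]^D$. We reserve eight of them for each
class.

Fix a class, and let $t$ be its number of tiny labels. Apply
Lemma~\ref{lem:copies} to the box $B$ with sides $x_{m+1}^+,\dots,x_d^+$,
which depends only on the class. We obtain $f$ and $N$, and we define $g$ as
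in Lemma~\ref{lem:threehalves}. The reserved space holds $8N$ copies of
$[0,1/2]^m\times B$. Cut each copy into $q$ equal parts along every side
that stands for a tiny label $q$. This produces $Z=8N\prod q\ge8\cdot2^t$
congruent cells, the product being over the $t$ tiny labels.

To pack $h$, round $x_1,\dots,x_m$ up to powers of $2$ and put them, in this
order, along the first $m$ axes. Match the other sides of $h$ with those of
the cell by their labels. The shape of $h$ then lies in $\cP\times\NN^t$,
for which $\sigma<4\cdot2^t\le Z/2$. Let $w(h)$ be $2/Z$ times the size of
this shape. Items of the class of total weight at most $1$ have total size
at most $Z/2$, so they fit into the $Z$ cells by Lemma~\ref{lem:dyadic}.

The spaces reserved for the flat items and for the different classes are
disjoint. This proves~(i).

\subsection{The weight of a bin}

Fix a packing of one bin, with arbitrary rotations. For an item with
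$j(h)<m$, let $p(h)$ be the product of its short sides. Group these items by
the set of axes along which their short sides lie. There are at most $d^m$
groups. In each group $\sum p(h)\le1$, by Fact~\ref{fact:product} with the
identity function on those axes and the indicator of $(1/2,1]$ on the
others. A bulky item has $w(h)\le2\cdot32^mp(h)$, and a flat item has
$w(h)\le32\cdot2^mp(h)$. So these items have total weight at most $E$.

Now let $h$ be compact. For $i\le m$, the side $x_i$ contributes a factor
below $4x_i$ to the size of its shape. A tiny side $x_i$ with $i>m$
contributes $1/(q2^a)\le(1+1/n)nx_i$ to the size divided by $\prod q$. With
the bound on $N$, this gives
\[
 w(h)\le4^m(1+1/n)^d(d+1)^{n^3}\prod_{i\le m}x_i\prod_{i>m}g(x_i).
\]
Group the compact items by their class and by the set of axes along which
$x_1,\dots,x_m$ lie. There are at most $2^md^m$ groups. In each group,
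Fact~\ref{fact:product} and Lemma~\ref{lem:threehalves} give
\[
 \sum_h\ \prod_{i\le m}x_i\prod_{i>m}g(x_i)\le(3/2)^D .
\]
The total weight of the bin is therefore at most $(3/2)^dE$, which
is~(ii).\qed

\section{Proof of Theorem~\ref{thm:volume}}
\label{sec:volume}

Two hypercubes of side slightly above $1/2$ prove the last assertion. For
the first, put
\[
 u(h)=\prod_{i=1}^d2x_i,\qquad\text{so that}\qquad\sum_hu(h)\le2 .
\]
A long side contributes a factor above $1$ to $u(h)$.

Let $t(j)=\lceil3\log_2j\rceil$. Fix an absolute constant $m\ge2$ such that,
for all $j\ge m$,
\begin{equation}\label{eq:m}
 j-8-t(j)\ge6\qquad\text{and}\qquad
 2^{10+t(j)}(3/4)^{j-8-t(j)}\le1/2 .
\end{equation}
Throughout, $d$ is large in terms of $m$. We put $\ell=1/2-2/d$.

\subsection{Four kinds of items}

An item $h$ with $j=j(h)$ is
\begin{itemize}
\item a \emph{plate} if $j<m$ and $x_{j+6}>5/8$;
\item a \emph{tile} if $j<m$, $x_{j+6}\le5/8$ and $x_1\le1/32$;
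\item a \emph{grain} if $j\ge m$ and $x_1\le\ell$;
\item a \emph{block} otherwise.
\end{itemize}
With $z_1,\dots,z_d$ denoting the coordinates in the bin, we reserve the
following regions, whose interiors are disjoint:
\begin{align*}
 R_{\rm plate}&=\{z_7\ge5/8\},\\
 R_c&=\{z_c\ge5/8,\ \ z_i\le5/8\text{ for all }i\le7,\ i\ne c\}
   \qquad(1\le c\le6),\\
 R_{\rm grain}&=\{z_1,\dots,z_7\le1/2,\ \ z_8\ge1-\ell\}.
\end{align*}
Plates go into $R_{\rm plate}$, tiles into $R_1,\dots,R_6$ and grains into
$R_{\rm grain}$. The blocks will avoid all these regions.

\subsection{Plates, tiles and grains}

\paragraph{Plates.}
Let $p(h)$ be the product of $2x_i$ over the short sides. A plate has at
least $d-m-4$ sides above $5/8$, so
$\sum p(h)\le2(4/5)^{d-m-4}$, summed over all plates. For large $d$ this is
at most $16^{-m}$. Hence every plate has a short side. Moreover
$(2x_1)^m\le p(h)$, so $x_1\le1/32$.

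Cut $R_{\rm plate}$ into $12$ cells $\frac1{32}\times1\times\dots\times1$.
After rounding its sides up to powers of $2$, a plate has a shape in
$\NN\times\cP$, of size at most $32p(h)$. The total size is at most $1$, so
Lemma~\ref{lem:dyadic} uses at most $8$ cells.

\paragraph{Tiles.}
Cut each $R_c$ into $12$ cells along axis $c$. This gives $72$ congruent
cells, each with one side $1/32$, six sides $5/8$, and all other sides $1$.
For a tile, match $x_1$ with the side $1/32$ and $x_{j+1},\dots,x_{j+6}$ with
the sides $5/8$. Match its remaining sides, in increasing order, with the
unit sides. Round the short sides up to powers of $2$, and the long sides up
to the corresponding sides of the cell.

The shape lies in $\NN\times\cP$ and has size at most $32u(h)$. The total
size is at most $64$, so Lemma~\ref{lem:dyadic} uses at most $71$ cells.

\paragraph{Grains.}
Let $h$ be a grain, and write $j=j(h)$ and $t=t(j)$. Round its sides up as
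follows:
\begin{itemize}
\item $x_1$ to the nearest number $\ell2^{-a}$ with $a\in\NN$;
\item $x_2,\dots,x_{8+t}$ to powers of $2$;
\item the other $j-8-t$ short sides to the sequence
$\frac12,\frac13,\frac14,\frac16,\frac18,\frac1{12},\dots$;
\item the long sides to $1$.
\end{itemize}
The third rule loses a factor of at most $3/2$ per side. The rounded volume
is thus at most $(3/4)^{j-8-t}u(h)$. Let $q$ be the number of sides that the
third rule rounds to the form $2^{-a}/3$, and call $(j,q)$ the class of $h$.

There are at most $j$ classes for each $j$, and
$\sum_{j\ge m}j2^{-t(j)}\le\sum_{j\ge2}j^{-2}<1$. By Lemma~\ref{lem:dyadic}
for $\cC$, we can reserve in advance disjoint compartments in
$R_{\rm grain}$, one for each class. The compartment of $(j,q)$ is obtained
by halving along axes $9,\dots,8+t$, and its volume is
$\ell2^{-7-t}\ge2^{-9-t}$.

Cut this compartment into thirds along $q$ further axes and into halves
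along another $j-8-t-q$ axes. We get $Z\ge2^{j-8-t}\ge64$ cells, each with
one side $\ell$, $j-1-q$ sides $1/2$, $q$ sides $1/3$, and all other sides
$1$. If we sort the sides within each group, the rounded grains of the class
have shapes in $\NN\times\cP\times\cP$, for which $\sigma<32$.
By~\eqref{eq:m}, their total volume is at most half that of the compartment.
So Lemma~\ref{lem:dyadic} uses at most $Z/2+31\le Z$ cells.

\subsection{Blocks}

Every block has $x_1>1/32$. If $j(h)<m$, then $u(h)\ge16^{-m}$. If
$j(h)\ge m$, then $u(h)\ge(1-4/d)^d\ge\ee^{-5}\ge16^{-m}$. Hence there are
at most $K=2\cdot16^m$ blocks. Put $r=K+7$.

We give each block an axis of its own. This device also appears in the
warm-up construction of~\cite{KMW} and in the reduction of~\cite{RS}. The
$i$th block to arrive has its $r+1$ shortest sides along axes
$1,\dots,r+1$, with $x_1$ along axis $8+i$ and $x_2$ along axis $8$. It
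occupies $[1-x_1,1]$ on axis $8+i$, and it starts at $0$ on every other
axis.

From $u(h)\le2$ and $2x_1>1/16$ we get $(2x_2)^{d-1}\le32$. Since
$\log32<4$, this gives $x_2\le1/2+2/d=1-\ell$ for large $d$. So blocks avoid
$R_{\rm grain}$. We also have
\begin{equation}\label{eq:u}
 u(h)\ge(2x_1)^r(2x_{r+1})^{d-r},
\end{equation}
and hence $x_{r+1}\le5/8$ for large $d$. So blocks avoid $R_{\rm plate}$ and
$R_1,\dots,R_6$ too.

It remains to show that two blocks $A$ and $B$ do not overlap. Let $a\le b$
be their shortest sides, and let $a'$ and $b'$ be their $(r+1)$st shortest
sides. If $a+b'\le1$, they are separated along the axis of $A$. If
$b+a'\le1$, they are separated along the axis of $B$. Suppose that neither
holds, and put $\alpha=1-2a$ and $\beta=1-2b$. Then $2a'>1+\beta$ and
$2b'>1+\alpha$, so~\eqref{eq:u} gives
\begin{equation}\label{eq:pair}
 u(A)\ge(1-\alpha)^r(1+\beta)^{d-r},\qquad
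 u(B)>(1-\beta)^r(1+\alpha)^{d-r}.
\end{equation}
In each of three cases we show that $u(A)+u(B)>2$, which is a contradiction.

\emph{Case 1: $\beta\ge0$.} Then $\alpha,\beta\in[0,15/16]$. The function
$\varphi(z)=(1-z)^r(1+z)^{d-r}$ is log-concave, with $\varphi(0)=1$ and, for
large $d$, $\varphi(15/16)\ge1$. Thus
$u(A)u(B)>\varphi(\alpha)\varphi(\beta)\ge1$, and so $u(A)+u(B)>2$.

\emph{Case 2: $\beta<0$ and $\alpha\le-\beta$.} Here
\[
 u(A)+u(B)\ge(2a)^d+(2b)^d\ge(1+\beta)^d+(1-\beta)^d>2 .
\]

\emph{Case 3: $\beta<0$ and $\alpha>-\beta$.} Let $F(\alpha)$ be the sum of
the two right-hand sides in~\eqref{eq:pair}, regarded as a function on
$[-\beta,1]$. Its derivative is at least $(d-r)-r\ge0$. Hence
\[
 u(A)+u(B)>F(\alpha)\ge F(-\beta)=(1+\beta)^d+(1-\beta)^d>2 .
\]

The blocks are therefore disjoint. Every position was chosen without
knowledge of later items, so Theorem~\ref{thm:volume} is proved.\qed

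\section{Concluding remarks}

No attempt was made to optimize the error terms in Theorems~\ref{thm:cubes}
and~\ref{thm:boxes}, and our value of $d_0$ in Theorem~\ref{thm:volume} is
very large. It would be interesting to know the least dimension from which
that theorem holds.

Rotations are essential in Theorem~\ref{thm:boxes}. Without them, two boxes
that are thin along different axes, with all other sides equal to $1$,
cannot share a bin. Presenting the $d$ such boxes cyclically shows that no
algorithm with fewer than $d$ open bins has a finite ratio.

Our results settle the bounded space problems for hypercubes and for boxes
with rotations, in the asymptotic sense stated, for every number of open
bins. They do not determine the optimal ratio when the number of open bins
is unrestricted. In that setting, the order of growth for hypercubes and the
base of the exponential for boxes without rotations are not settled here.

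\end{document}
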